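\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\rot{rot}

\begin{document}

\title{Complementary legs, Dedekind sums and symplectic rational balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{57R17, 57K33, 57K43, 11F20}

\begin{abstract}
We give a short proof of the theorem of Etnyre, Ozbagci and Tosun that no contact structure on a small Seifert fibered space with complementary legs and $e_0\leq -2$ is symplectically filled by a rational homology ball. The original proof depends on Lisca's classification of the lens spaces that bound rational homology balls. We replace that classification by a one-page counting argument, which bounds a Dedekind sum directly from Donaldson's theorem. All values $e_0\leq -2$ are treated together.
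\end{abstract}

\maketitle

\section{Introduction}

A rational homology $3$-sphere that bounds a smooth rational homology ball need not bound a symplectic one. Small Seifert fibered spaces with complementary legs provide many examples. Lecuona \cite{Lecuona} determined which of them bound smoothly by reducing the question to Lisca's classification for lens spaces \cite{Lisca}, and Etnyre, Ozbagci and Tosun \cite{EOT} built on her answer to study the symplectic question. In this paper we show that their main obstruction can be proved without knowing which of these spaces bound smoothly.

For $e_0\in\Z$ and nonzero rational numbers $r_i$, we write $Y(e_0;r_1,r_2,r_3)$ for the result of $e_0$-surgery on an unknot in $S^3$ and $(-1/r_i)$-surgery on three of its meridians. Unless stated otherwise, the invariants are normalized so that $r_i\in(0,1)$. The space has \dfn{complementary legs} if, after reordering, $r_1+r_3=1$. Symplectic fillings may be taken in the weak sense throughout.

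\subsection{The obstruction}
We prove the following result, which is Theorem~1.2 of \cite{EOT}.

\begin{theorem}[Etnyre, Ozbagci and Tosun 2025, \cite{EOT}]\label{thm:main}
If $Y=Y(e_0;r_1,r_2,r_3)$ has complementary legs and $e_0\leq -2$, then no contact structure on $Y$ is symplectically filled by a rational homology ball.
\end{theorem}

The manifold $-Y=Y(-3-e_0;1-r_1,1-r_2,1-r_3)$ has complementary legs whenever $Y$ does, and one of $e_0$ and $-3-e_0$ is at most $-2$. Hence, as in \cite{EOT}, the theorem has the following consequence.

\begin{corollary}
Every small Seifert fibered space with complementary legs has an orientation for which it has no symplectic rational homology ball filling.
\end{corollary}

The paper \cite{EOT} also contains constructions and counts of fillings when $e_0\geq -1$, which we do not revisit.

\subsection{Earlier proofs and the present one}
A contact structure $\xi$ filled by a rational homology ball has Gompf invariant $\theta(\xi)=-2$. As in \cite{EOT}, we show that $\theta(\xi)>-2$ for every tight $\xi$ on $Y$ as soon as $Y$ bounds a smooth rational homology ball.

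In \cite{EOT} the least value of $\theta$ is computed by inverting the intersection matrix of a plumbing. It is then estimated in several cases, using the theorems of Lecuona and Lisca and the description of Lisca's families in \cite{AGLL}. Bhupal and Ozbagci \cite{BO} have since given a shorter and more general computation of $\theta$. Substituting it in the original proof leaves the dependence on Lisca's classification, whose combinatorial part is a long induction \cite[Sections~2--7]{Lisca}. For $e_0\leq -3$ the theorem also follows from \cite{EOT1}, which relies on a decomposition theorem of Christian and Menke \cite{CM} and on the classification of Bhupal and Stipsicz \cite{BS}.

Let $\rho=-(e_0+r_1+r_2+r_3)$, and let $D(q/p)$ be $12$ times the Dedekind sum $s(q,p)$. Our proof consists of the two inequalities
\[
\theta(\xi)\;>\;D(-1/\rho)\;>\;-2 .
\]
The first holds because the Dedekind sums of the complementary legs cancel, after which the reciprocity law applies. For the second, Donaldson's theorem embeds a linear lattice of rank $n$ in $\Z^n$. We regard the coordinate vectors of $\Z^n$ as elements of the dual lattice and observe that at most two of them can be differences of dual basis vectors. The inequality then follows by counting.

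This observation (Lemma~\ref{lem:three}) and the count based on it are, to our knowledge, new. Apart from standard facts about fillings, Stein handlebodies and Dedekind sums, we use only Donaldson's theorem and the description of the tight contact structures on $Y$ due to Wu and Ghiggini. The proof in \cite{EOT} depends on both of these as well. No result of \cite{AGLL, BO, BS, CM, EOT1, EOT, Lecuona, Lisca} is assumed.

Section~\ref{sec:background} collects the background. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from two propositions, which are proved in Sections~\ref{sec:lattice} and~\ref{sec:theta}.

\section{Seifert fibered spaces with complementary legs}\label{sec:background}

From now on $Y=Y(e_0;r_1,r_2,r_3)$ with $r_1+r_3=1$ and $e_0\leq -2$, so that
\[
\rho=-e_0-1-r_2>0 .
\]
We first fix some notation, and then discuss the smooth and the contact topology of $Y$.

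\subsection{Chains and Dedekind sums}
Continued fractions are defined by $[a_1]=a_1$ and $[a_1,\ldots,a_n]=a_1-1/[a_2,\ldots,a_n]$. Suppose that $p/q=[a_1,\ldots,a_n]$ in lowest terms, with all $a_i\geq 2$. We write $q^*$ for the inverse of $q$ modulo $p$ with $0<q^*<p$, and following \cite{Lisca} we set $I(p/q)=\sum_i(a_i-3)$.

\begin{definition}
A \dfn{chain} of length $n$ and type $p/q=[a_1,\ldots,a_n]$ is a sequence of vectors $v_1,\ldots,v_n$ in a Euclidean space such that $v_i\cdot v_i=a_i\geq2$, $v_i\cdot v_{i+1}=-1$, and $v_i\cdot v_k=0$ for $|i-k|>1$.
\end{definition}

The Gram matrix of a chain is positive definite with determinant $p$. Let $v_1^*,\ldots,v_n^*$ be the dual basis of its span. Let $\alpha_i$ and $\beta_i$ be the Gram determinants of $v_1,\ldots,v_{i-1}$ and of $v_{i+1},\ldots,v_n$, respectively, and put $\alpha_0=0$ and $\beta_0=p$. The usual recursions, such as $\alpha_{i+1}=a_i\alpha_i-\alpha_{i-1}$, give
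\[
0=\alpha_0<1=\alpha_1<\cdots<\alpha_n=q^*,\qquad p=\beta_0>q=\beta_1>\cdots>\beta_n=1 .
\]
With the convention $v_0^*=0$, Cramer's rule gives
\begin{equation}\label{eq:dual}
v_i^*\cdot v_k^*=\frac{\alpha_i\beta_k}{p}\qquad\text{for } 0\leq i\leq k\leq n .
\end{equation}
In particular,
\begin{equation}\label{eq:ends}
v_1^*\cdot v_1^*=\frac qp,\qquad v_1^*\cdot v_n^*=\frac 1p,\qquad v_n^*\cdot v_n^*=\frac{q^*}{p}.
\end{equation}

For any rational number $q/p$ in lowest terms with $p>0$, set
\[
D(q/p)=12\,s(q,p)=12\sum_{j=1}^{p-1}\Big(\frac jp-\frac12\Big)\Big(\frac{jq}p-\Big\lfloor\frac{jq}p\Big\rfloor-\frac12\Big).
\]
The function $D$ is odd, has period $1$, and vanishes on $\Z$. We need two classical identities. The reciprocity law \cite{RG} states that, for coprime $p,q>0$,
\begin{equation}\label{eq:rec}
D(q/p)+D(p/q)=\frac pq+\frac qp+\frac1{pq}-3 .
\end{equation}
The continued fraction formula \cite{HZ} states that, for coprime $p>q>0$,
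\begin{equation}\label{eq:HZ}
D(q/p)=I(p/q)+\frac{q+q^*}{p}.
\end{equation}

\subsection{Smooth rational homology balls}
Write $1/\rho=[b_0,b_1,\ldots,b_n]$, where $n\geq 0$, $b_0=\lceil 1/\rho\rceil$, and $b_i\geq 2$ for $i\geq 1$. The handlebody in the next proof is a variant of the construction in \cite[Proposition~3.1]{Lecuona} and \cite[Section~2]{EOT}.

\begin{lemma}\label{lem:embed}
If $Y$ bounds a smooth rational homology ball and $n\geq1$, then the standard lattice $\Z^n$ contains a chain of length $n$ and type $[b_1,\ldots,b_n]$.
\end{lemma}

\begin{proof}
We allow unnormalized invariants. A Rolfsen twist on the $i$th meridian replaces $(e_0,r_i)$ by $(e_0\pm1,r_i\mp1)$, so
\[
-Y=Y(-e_0;-r_1,-r_2,-r_3)=Y(0;-r_1,\rho,r_1).
\]
Let $F$ be the second meridian in the last diagram. Surgery on the other three components gives a union of two solid tori. Its first rational homology is generated by the meridians $\mu_0=[F]$, $\mu_1$, $\mu_3$ of those components, with relations $\mu_1=-r_1\mu_0$, $\mu_3=r_1\mu_0$ and $\mu_1+\mu_3=0$. So this manifold is $S^1\times S^2$, and $F$ has infinite order in its first homology.

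By slam-dunks, $(-1/\rho)$-surgery on $F$ is the same as surgery on $F,U_1,\ldots,U_n$ with framings $-b_0,\ldots,-b_n$. Here each $U_i$ is a meridian of the preceding knot, and all the $U_i$ lie in a small ball. Attach $2$-handles to $S^1\times B^3$ along this framed link. The result $Z$ has boundary $-Y$, and $H_2(Z;\Q)$ has dimension $n$ because $F$ has infinite order. The handles attached along the $U_i$ give a linear plumbing of spheres in $Z$ with squares $-b_1,\ldots,-b_n$.

Let $W$ be a rational homology ball bounded by $Y$. The second Betti number of the closed manifold $W\cup_YZ$ is $n$, and the $n$ spheres show that it is negative definite. Donaldson's theorem \cite{Donaldson} says that a closed, oriented, smooth $4$-manifold with definite intersection form has a form that is diagonalizable over $\Z$. After reversing the sign of the form, the spheres, suitably oriented, give the required chain.
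\end{proof}

\subsection{Tight contact structures}
Write $r_i=q_i/p_i$ in lowest terms. Let $X$ be the star-shaped plumbing of spheres with central weight $e_0$, in which the weights on the $i$th leg are the negatives of the continued fraction coefficients of $p_i/q_i$. Then $\partial X=Y$, and $X$ is obtained from $B^4$ by attaching $2$-handles along a link of unknots.

\begin{theorem}[Wu 2006, \cite{Wu}; Ghiggini 2008, {\cite[Theorem~1.3]{Ghiggini}}]\label{thm:tight}
Suppose that a small Seifert fibered space has $e_0\leq-3$, or has $e_0=-2$ and is an $L$-space. Then each of its tight contact structures is obtained by Legendrian surgery on a Legendrian realization of the link defining its plumbing $X$.
\end{theorem}

This theorem applies to $Y$. Indeed, when $e_0=-2$, the manifold $Y$ is an $L$-space unless $-Y$ carries a positive contact structure transverse to the fibers \cite[Theorem~1.1]{LS}; see also \cite[Section~1]{Ghiggini}. Such a structure exists on $-Y=Y(-1;1-r_1,1-r_2,1-r_3)$ only if there are positive integers $h,h_1,h_2,h_3$ with $h_i>h(1-r_i)$ and $h_1+h_2+h_3=h+1$ \cite[Theorem~4.5]{Ghiggini}. There are no such integers, since $r_1+r_3=1$ forces $h_1+h_3\geq h+1$.

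Finally, if $\xi$ is the field of complex tangencies on the boundary of a compact almost complex $4$-manifold $(M,J)$ with $\partial M=Y$, then
\[
\theta(\xi)=c_1^2(M,J)-2\chi(M)-3\sigma(M)
\]
depends only on $\xi$ \cite[Theorem~4.5]{Gompf}. A symplectic filling of $\xi$ carries such a $J$. Hence $\theta(\xi)=-2$ if $\xi$ is filled by a rational homology ball.

\section{Ruling out symplectic rational homology balls when $e_0\leq-2$}\label{sec:proof}

Theorem~\ref{thm:main} follows from two propositions. The first takes the place of Lisca's classification.

\begin{proposition}\label{prop:lattice}
If $\Z^n$ contains a chain of length $n$ and type $p/q$, then $D(q/p)>-2$.
\end{proposition}

\begin{proposition}\label{prop:theta}
Let $\kappa=1-\frac1{p_1}-\frac1{p_2}-\frac1{p_3}$. Every tight contact structure $\xi$ on $Y$ satisfies
\[
\theta(\xi)\geq 3-\rho-\frac{\kappa^2}{\rho}-D(r_1)-D(r_2)-D(r_3).
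\]
\end{proposition}

\begin{remark}
Proposition~\ref{prop:lattice} could also be extracted from the lists in \cite{Lisca}; our contribution is its direct proof. Proposition~\ref{prop:theta} is known. Its right-hand side is the N\'emethi--Nicolaescu expression for the $\theta$-invariant of the canonical contact structure \cite[Section~5.5]{NN}, \cite[Section~7]{BO}, and that structure minimizes $\theta$ \cite{EOT1, BO}. We include a short proof so that the argument is complete.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a rational homology ball symplectically fills $(Y,\xi)$. Then $\theta(\xi)=-2$, and $\xi$ is tight by the theorem of Eliashberg and Gromov \cite{Eliashberg}.

Since $D$ is odd and has period $1$, we have $D(r_1)+D(r_3)=0$ and $D(r_2)=-D(\rho)$. Moreover $-\frac12\leq\kappa<1$. Proposition~\ref{prop:theta} and Equation~\eqref{eq:rec} therefore give
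\[
\theta(\xi)\;>\;3-\rho-\frac1\rho+D(\rho)\;>\;-D(1/\rho)\;=\;D(-1/\rho).
\]
If $1/\rho$ is an integer, then $D(-1/\rho)=0$. Otherwise $-1/\rho=-b_0+q/p$, where $p/q=[b_1,\ldots,b_n]$, and $D(-1/\rho)=D(q/p)>-2$ by Lemma~\ref{lem:embed} and Proposition~\ref{prop:lattice}. Thus $\theta(\xi)>-2$, a contradiction.
\end{proof}

\section{Bounding the Dedekind sum}\label{sec:lattice}

In this section we prove Proposition~\ref{prop:lattice}. We start with a property shared by all chains. Recall that $v_0^*=0$.

\begin{lemma}\label{lem:three}
For any chain $v_1,\ldots,v_n$, no three of the vectors $v_i^*-v_k^*$ with $0\leq i<k\leq n$ are pairwise orthogonal.
\end{lemma}

\begin{proof}
Put $\varphi_{ik}(l)=p\,(v_i^*-v_k^*)\cdot v_l^*$. By Equation~\eqref{eq:dual},
\[
\varphi_{ik}(l)=
\begin{cases}
\alpha_l(\beta_i-\beta_k) & \text{if } 0\leq l\leq i,\\
\alpha_i\beta_l-\alpha_l\beta_k & \text{if } i\leq l\leq k,\\
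(\alpha_i-\alpha_k)\beta_l & \text{if } k\leq l\leq n.
\end{cases}
\]
So $\varphi_{ik}$ is nonnegative for $l\leq i$, strictly decreasing for $i\leq l\leq k$, and negative and strictly increasing for $l\geq k$. The vector $v_{i'}^*-v_{k'}^*$ is orthogonal to $v_i^*-v_k^*$ exactly when $\varphi_{ik}(i')=\varphi_{ik}(k')$. If $i\leq i'<k'$, this equality forces
\begin{equation}\label{eq:cross}
i'<k<k'\qquad\text{and}\qquad\varphi_{ik}(i')<0 .
\end{equation}

Suppose that $(i_1,k_1)$, $(i_2,k_2)$, $(i_3,k_3)$ give pairwise orthogonal vectors, where $i_1\leq i_2\leq i_3$, and let $\varphi=\varphi_{i_2k_2}$. Applying \eqref{eq:cross} to the first vector and each of the other two gives $i_2\leq i_3<k_1<k_2$. Applying it to the last two gives $\varphi(i_3)<0$. Hence
\[
\varphi(k_1)<\varphi(i_3)<0\leq\varphi(i_1),
\]
which contradicts the orthogonality of the first two vectors.
\end{proof}

We now sum the squares of the coordinates of a chain in two ways, as in \cite[Lemma~2.5]{Lisca}. Before doing so we adjoin the negative of the sum of its vectors, as is customary for graph lattices (see, for example, \cite[Section~3]{McCoy}).

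\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Let $v_1,\ldots,v_n\in\Z^n$ be the chain, let $I=I(p/q)$, and put $v_0=-(v_1+\cdots+v_n)$. Then
\begin{equation}\label{eq:v0}
\sum_{i=1}^n|v_i|^2=3n+I\qquad\text{and}\qquad |v_0|^2=3n+I-2(n-1)=n+I+2 .
\end{equation}
Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\Z^n$, and set $x_{ij}=v_i\cdot\epsilon_j$ for $0\leq i\leq n$. For each $j$ we have
\[
\epsilon_j=\sum_{i=0}^n x_{ij}v_i^*\qquad\text{and}\qquad\sum_{i=0}^n x_{ij}=0 .
\]
It follows that $w_j=\sum_{i=0}^n x_{ij}^2$ is positive and even. If $w_j=2$, then $\epsilon_j=\pm(v_i^*-v_k^*)$ for some $0\leq i<k\leq n$. By Lemma~\ref{lem:three} this happens for at most two values of $j$, and all other $w_j$ are at least $4$. By Equation~\eqref{eq:v0},
\begin{equation}\label{eq:count}
4n+2I+2=\sum_{i=0}^n|v_i|^2=\sum_{j=1}^n w_j\geq 4n-4 .
\end{equation}
Thus $I\geq-3$. If $I\geq-2$, then $D(q/p)>-2$ by Equation~\eqref{eq:HZ}.

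Suppose that $I=-3$, which requires $n\geq3$. Equality holds in \eqref{eq:count}, so every $w_j$ is at most $4$. Since $\sum_i x_{ij}=0$, every $x_{ij}$ is then $0$ or $\pm1$. As $|v_0|^2=n-1$, there is exactly one $j$ with $x_{0j}=0$. For this $j$ all coordinates of $v_0+\epsilon_j$ are odd, so $(v_0+\epsilon_j)\cdot v_i\equiv v_i\cdot v_i \pmod 2$. In other words,
\[
x_{ij}\equiv (v_0+v_i)\cdot v_i \pmod 2\qquad\text{for } 1\leq i\leq n .
\]
The right-hand side is the number of neighbors of $v_i$ in the chain. So $x_{ij}$ is nonzero exactly for $i=1$ and $i=n$, and $\epsilon_j=\pm(v_1^*-v_n^*)$. Taking squared lengths and using Equation~\eqref{eq:ends}, we find $q+q^*-2=p$. Equation~\eqref{eq:HZ} now gives $D(q/p)=-2+2/p>-2$.
\end{proof}

\section{Estimating the $\theta$-invariant}\label{sec:theta}

It remains to prove Proposition~\ref{prop:theta}. The orthogonal splitting below is equivalent to the Schur complement used in \cite{BO}, and the positivity argument also appears there.

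\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Equip $H_2(X;\R)$ with the negative of the intersection form. It has a basis consisting of the $N$ spheres $v$ of the plumbing, oriented so that adjacent spheres have product $-1$. Put $a_v=v\cdot v$, and let $v_0$ now denote the central sphere. The $i$th leg is a chain of type $p_i/q_i$. Denote its span by $V_i$, its first vector (the one adjacent to $v_0$) by $f_i$, and its last vector by $t_i$. For $v$ in this leg, $v^*\in V_i$ denotes the dual vector within the chain.

We have $v_0\cdot x=-f_i^*\cdot x$ for $x\in V_i$. So $u=v_0+f_1^*+f_2^*+f_3^*$ is orthogonal to each $V_i$, and Equation~\eqref{eq:ends} gives
\[
u\cdot u=u\cdot v_0=-e_0-r_1-r_2-r_3=\rho>0 .
\]
Thus $H_2(X;\R)$ is the orthogonal sum of $\R u,V_1,V_2,V_3$, and $\sigma(X)=-N$. The basis $\{v^\vee\}$ of $H_2(X;\R)$ dual to the spheres is
\[
v_0^\vee=\frac u\rho,\qquad v^\vee=v^*+(v^*\cdot f_i^*)\,\frac u\rho\quad\text{for $v$ in the $i$th leg},
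\]
as one checks by pairing with each sphere. By Equation~\eqref{eq:dual}, any two of these dual vectors have positive product.

By Theorem~\ref{thm:tight}, $\xi$ is induced by a Stein structure on $X$ whose handles are attached along Legendrian unknots $L_v$ with $\tb(L_v)=1-a_v$. The Bennequin inequality gives $|\rot(L_v)|\leq a_v-2$, and $c_1$ evaluates to $\rot(L_v)$ on $v$ \cite[Proposition~2.3]{Gompf}. Put $K=\sum_v(a_v-2)v^\vee$. The positivity just noted gives
\[
-c_1^2=\Big|\sum_v\rot(L_v)\,v^\vee\Big|^2\leq|K|^2 .
\]
Since $\chi(X)=N+1$, we conclude that $\theta(\xi)\geq N-2-|K|^2$.

To compute $|K|^2$, let $y$ be the sum of all the spheres. Then $y\cdot v$ is $a_v$ minus the number of neighbors of $v$. Hence $K=y+z$, where
\[
z=v_0^\vee-t_1^\vee-t_2^\vee-t_3^\vee=\frac{\kappa}{\rho}\,u-t_1^*-t_2^*-t_3^* .
\]
The second equality uses $t_i^*\cdot f_i^*=1/p_i$. The first expression for $z$ shows that $y\cdot z=-2$, and the four terms of the second are orthogonal. So, by Equation~\eqref{eq:ends},
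\[
|K|^2=K\cdot y+y\cdot z+|z|^2=\sum_v(a_v-2)-2+\frac{\kappa^2}{\rho}+\sum_{i=1}^3\frac{q_i^*}{p_i}.
\]
Therefore
\[
\theta(\xi)\geq 3+e_0-\frac{\kappa^2}{\rho}-\sum_{i=1}^3\Big(I(p_i/q_i)+\frac{q_i^*}{p_i}\Big).
\]
By Equation~\eqref{eq:HZ} the $i$th summand is $D(r_i)-r_i$. Since $e_0+r_1+r_2+r_3=-\rho$, the proposition follows.
\end{proof}

\end{document}
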